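\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\textsf{Alg}}

\begin{document}

\title{Online Probabilistic Metric Embedding:\\ Bypassing the Lower Bound with Two Independent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Embedding a metric into a random tree is a standard step in the design of online algorithms. If $k$ terminals must be embedded as they arrive, however, the expected distortion can be a power of $k$. Bartal, Fandina and Umboh showed how to get around this for abstract network design problems that admit a min operator. They turn an $\alpha$-competitive algorithm for hierarchically separated trees into an algorithm for all graphs with ratio $O(\alpha\min\{\log k\log(k\alpha\lambda),\log^2k\log(k\alpha)\})$, where $\lambda$ measures the subadditivity of the cost.

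We give a short, self-contained proof of their theorem, with the better ratio $O(\alpha\log^2k)$. The algorithm runs the tree algorithm on two independent embeddings and applies the min operator once. The analysis bounds the expected \emph{square root} of the optimal cost on the tree. It needs no baseline algorithm, no iteration and no offline embedding theorem.
\end{abstract}

\section{Introduction}

Many online problems become much easier on a hierarchically separated tree (HST). Every $n$-point metric embeds into a random HST with expected distortion $O(\log n)$~\cite{Bar96,FRT04}, so an algorithm for HSTs extends to all metrics at the price of this factor. One would like the price to depend only on the number $k$ of points that appear in requests.

The natural attempt is to embed these points online. This gives distortion $O(\log k\log\Phi)$, where $\Phi$ is their aspect ratio~\cite{IMSZ10,BFU24}. Bartal, Fandina and Umboh~\cite{BFU24} proved that this bound is nearly tight, so that the distortion can be a power of $k$. They then showed that a large class of problems can nevertheless be reduced to HSTs with a polylogarithmic loss. This reduction is the general framework of their title, and it is the theorem that we prove here. Their lower bounds are a separate result, which we neither use nor reprove.

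\paragraph{Abstract network design.}
We recall the model of~\cite{BFU24}. The input is a connected graph $G=(V,E)$ with edge lengths $w(e)$. At time $t=1,\dots,r$, a request names a set $Z_t\subseteq V$ of \emph{terminals}. The algorithm answers with an edge set $R_t\subseteq E$ and a list $C_t$ of pairs of terminals seen so far. Each pair in $C_t$ must be connected in $R_t$. In addition, $(C_1,\dots,C_t)$ must be accepted by a \emph{feasibility function}, which is given at time $t$ and looks only at the lists. The cost of the solution is
\[
\sum_{e\in E}w(e)\,\rho(\{t: e\in R_t\}).
\]
The \emph{load function} $\rho$, also revealed online, is a monotone and subadditive function on sets of time steps, with $\rho(\emptyset)=0$. We write $\Zcal=\bigcup_tZ_t$ and $k=|\Zcal|$, and we assume $k\ge2$. The model includes Steiner forest, group Steiner forest, buy-at-bulk network design and the server problem.

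An algorithm is \emph{$\alpha$-competitive with additive term $a$} if its expected cost is at most $\alpha\OPT+a$ on every fixed request sequence, where $\OPT$ is the optimal cost. The ratio $\alpha\geq 1$ may depend on $k$ and $r$.

\begin{definition}[Min operator]\label{def:min}
A problem \emph{admits a min operator} if there is a constant $\eta$ with the following property. Any two deterministic online algorithms $A_1,A_2$ can be merged into an online algorithm whose cost on every instance is at most $\eta\min\{\cost(A_1),\cost(A_2)\}$.
\end{definition}

Randomized algorithms are merged by first drawing their random bits. The resulting expected cost is at most $\eta\,\E[\min\{\cost(A_1),\cost(A_2)\}]$.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Suppose that an abstract network design problem admits a min operator, and that a possibly randomized algorithm $A$ is $\alpha$-competitive on HSTs with additive term $a\ge0$. Then there is a randomized online algorithm whose expected cost on every instance is at most
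\[
O(\alpha\log^2k)\cdot\OPT+O(a).
\]
It needs no advance knowledge of $k$ or $r$.
\end{theorem}

Theorem~1.7 of~\cite{BFU24} makes the same assumptions. It also uses a $\beta$-competitive \emph{baseline} algorithm for general graphs, with additive term $b$. It obtains the ratio
\[
O\big(\alpha\cdot\min\{\log k\cdot\log(k\alpha\lambda_\rho),\ \log^2k\cdot\log(k\alpha)\}\big)
\]
and the additive term $c^{\log^*\beta}$, where $\lambda_\rho\ge1$ is a parameter of the load function and $c=O(\max\{a,b\})$. Both terms of the minimum are at least $\log^2k$, so Theorem~\ref{thm:main} implies that result. For general load functions it saves a logarithmic factor. The \emph{metric-oblivious} version, in which $G$ is not given in advance, follows from the same proof (Remark~\ref{rem:oblivious}).

\subsection{Our Techniques}

Let $\OPT(T)$ be the optimal cost after the terminals have been embedded into the tree $T$. The expectation of $\OPT(T)$ can be too large. The proof in~\cite{BFU24} therefore truncates it at the cost of the baseline algorithm, and bounds the truncated expectation through a notion of tree sparsity. It proves two sparsity bounds, one of which rests on an offline embedding theorem. The dependence on $\beta$ is then removed by repeating the whole construction about $\log^*\beta$ times. Two observations replace these steps.

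\paragraph{Two samples.}
If $Y$ and $Y'$ are independent copies of a nonnegative random variable, then
\begin{equation}\label{eq:two}
\E\big[\min\{Y,Y'\}\big]\le\E\big[\sqrt{YY'}\big]=\big(\E\sqrt Y\big)^2.
\end{equation}
So we combine the tree algorithm with an independent copy of itself. It then suffices to bound $\E\sqrt{\OPT(T)}$, which is much less sensitive to rare, expensive outcomes.

\paragraph{Few scales per edge.}
The tree comes from one partition for each distance scale $s$. Usually this partition splits no ball of radius $s/\poly(k)$ around a terminal. When this is so, a short edge of the optimal solution is charged at scale $s$ only if its distance from the terminals lies roughly between $s/\poly(k)$ and $s$. Each edge is thus charged at $O(\log k)$ scales, whatever the load function. At the exceptional scales we pay for each pair of terminals separately. After taking square roots, these payments form a convergent geometric series.

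\subsection{Other Related Work}

\paragraph{Sources of the ingredients.}
The embedding is Bartal's ball carving with truncated exponential radii~\cite{Bar96}, used online as in~\cite{IMSZ10}. Letting the rate grow with the index of the center is taken from~\cite{BFU24}, who build on~\cite{ABN06}. Routing along a random tree goes back to Awerbuch and Azar~\cite{AA97}, and replacing tree nodes by terminals is standard (see~\cite{KRS01}). Min operators were studied in~\cite{ABM93}, and their use together with online embeddings is the idea of~\cite{BFU24}.

Cohen et al.~\cite{CMPPX14} observed that, for a single edge, moments of the stretch of order less than one can be summed geometrically over the scales of Bartal's decomposition. Confining each edge to logarithmically many scales is how the aspect ratio is removed offline~\cite{Bar96}. Choosing the scales according to the distance from the terminals is familiar from $0$-extension and Lipschitz extension~\cite{CKR04,LN05}. Inequality~\eqref{eq:two} is elementary. Our contribution is its use in place of the baseline algorithm, together with the bound of Lemma~\ref{lem:root} on the cost of a whole solution.

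\paragraph{Work after the framework.}
Bhore, Filtser and T\'oth~\cite{BFT24} improved the online embedding for doubling metrics and inserted it into the framework of~\cite{BFU24}. The closest alternative approach is due to Coester and Huang~\cite{CH26}. They allow tree distances to decrease over time, and obtain distortion $O(\log^2k)$ by merging clusters that separate very close points. This gives, among other results, an $O(\log^2k)$-competitive algorithm for subadditive constrained forest. Their reduction needs no min operator, but it requires the tree algorithm to have a potential function that is monotone in the distances. Theorem~\ref{thm:main}, like the theorem of~\cite{BFU24}, applies to an arbitrary tree algorithm.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:embed} constructs the embedding, and Section~\ref{sec:using} transfers solutions from the tree to the graph. Section~\ref{sec:framework} proves Theorem~\ref{thm:main}. No outside result is used in the proof.

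\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and terminology.}
Let $n=|V|$, let $d$ be the shortest-path metric of $G$, and let $B(v,\tau)$ be the closed ball of radius $\tau$ around $v$. We take edge lengths to be positive; zero lengths are covered in a footnote below. The terminals are $x_1,\dots,x_k$ in order of first appearance, with ties broken by a fixed rule. For a pair $p=\{u,v\}$ we write $d(p)=d(u,v)$. An edge or a pair \emph{crosses} a set $Q\subseteq V$ if exactly one of its endpoints lies in $Q$. A partition of $V$ \emph{splits} a set, an edge or a pair if it is not contained in a single cluster.

\paragraph{HSTs and induced instances.}
An HST is a rooted tree in which the edges from a node to its children have equal length, and lengths drop by a factor of at least $2$ from each level to the next. (Any larger constant can replace $2$ throughout, which affects only the constants.) As in~\cite{BFU24}, an injective map $f$ from the terminals to the leaves of an HST \emph{induces} an instance of the same problem on the tree. Each terminal $x$ is renamed $f(x)$, and the feasibility and load functions are kept.

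\section{The Online Embedding}\label{sec:embed}

\paragraph{Construction.}
Let $s_{\min}$ be a power of two smaller than every edge length, and let $s_{\max}$ be a power of two that is at least $\diam(V)$. The \emph{scales} are the powers of two from $s_{\min}$ to $s_{\max}$. Let $T$ be the complete $n$-ary tree with one level of edges for each scale $s$, the largest scale being at the root. The edges of level $s$ have length $s$. This is an HST, and it is fixed before the first request. Its leaves are identified with sequences over $\{1,\dots,n\}$ that have one entry per scale.

When $x_i$ arrives, draw an independent number $\theta_i\in[0,1]$ with density
\[
\varphi_i(\tau)=\frac{\kappa_i e^{-\kappa_i\tau}}{1-e^{-\kappa_i}},\qquad\text{where }\kappa_i=\ln(i^2+1).
\]
The \emph{label} of a vertex $v\in V$ at scale $s$ is
\[
\ell_s(v)=\min\{i\le k: v\in B(x_i,\theta_is)\},
\]
with $\min\emptyset=\infty$. Since $\ell_s(x_j)\le j$, the labels of a terminal are known as soon as it arrives. The labels of other vertices appear only in the analysis. We map each terminal $x$ to the leaf
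\[
f(x)=(\ell_{s_{\max}}(x),\dots,\ell_{s_{\min}}(x)).
\]
This map is injective because $\ell_{s_{\min}}(x_j)=j$.\footnote{If zero lengths are allowed, take $s_{\min}$ below every positive length, and add a last level of edges of length zero on which $x_j$ has label $j$. Pairs at distance zero have equal labels at every scale, and they drop out of all sums below.}

Let $P_s$ be the partition of $V$ in which two vertices share a cluster if their labels agree at every scale $s'\ge s$. A cluster is \emph{occupied} if it contains a terminal. The occupied clusters $Q\in P_s$ correspond to the edges of level $s$ that have a terminal below them. The terminals below the edge of $Q$ are exactly those of $Q$.

\begin{lemma}\label{lem:partition}
Let $\Lambda=6\ln(k^2+1)$. For every scale $s$:
\begin{enumerate}
\item[(i)] each occupied cluster of $P_s$ lies in a ball of radius $s$ around a terminal;
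\item[(ii)] every nonempty $S\subseteq V$ is split by $P_s$ with probability at most $\Lambda\diam(S)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of an occupied cluster share a finite label $i$ at scale $s$, so they lie in $B(x_i,s)$. This proves (i).

For (ii), integrating the density shows that $\varphi_i(\tau)=\kappa_i(\Pr[\theta_i\ge\tau]+i^{-2})$ on $[0,1]$. Hence, for all $\tau,\delta\ge0$ and $i\le k$,
\[
\Pr[\tau\le\theta_i<\tau+\delta]\le\delta\kappa_k\big(\Pr[\theta_i\ge\tau]+i^{-2}\big).
\]
Put $\delta=\diam(S)/s$ and $\tau_i=d(x_i,S)/s$. The ball $B(x_i,\theta_is)$ meets $S$ exactly when $\theta_i\ge\tau_i$, and it contains $S$ when $\theta_i\ge\tau_i+\delta$. Let $\pi_i$ be the probability that none of the first $i-1$ balls meets $S$. If $\ell_s$ is not constant on $S$, then some ball meets $S$, and the first such ball does not contain $S$. By independence, this has probability at most
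\[
\sum_{i\le k}\pi_i\Pr[\tau_i\le\theta_i<\tau_i+\delta]
\le\delta\kappa_k\Big(\sum_{i\le k}\pi_i\Pr[\theta_i\ge\tau_i]+\sum_{i\le k}i^{-2}\Big)
\le3\kappa_k\frac{\diam(S)}{s}.
\]
The last step uses that $\sum_i\pi_i\Pr[\theta_i\ge\tau_i]$ is the probability that some ball meets $S$. A union bound over the scales $s,2s,4s,\dots$ gives (ii).
\end{proof}

\section{From the Tree Back to the Graph}\label{sec:using}

\begin{lemma}\label{lem:back}
A feasible solution of the instance induced by $f$ on $T$ can be converted online into a feasible solution on $G$ that costs at most four times as much.
\end{lemma}

\begin{proof}
Represent each node of $T$ by the first terminal mapped into its subtree. Once both ends of a tree edge $g$ have representatives, fix a shortest path $\gamma(g)$ between them in $G$. If $g$ has length $s$, then $\gamma(g)$ has length at most $4s$. Indeed, either $s=s_{\max}\ge\diam(V)$, or both representatives lie in one occupied cluster of $P_{2s}$ and Lemma~\ref{lem:partition}(i) applies.

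At time $t$, keep the list $C_t$ of the tree solution. Output the union of the paths $\gamma(g)$ over all edges $g$ on the tree paths between the pairs of $C_t$. Every node on these tree paths already has a representative, and $f(x)$ is represented by $x$. So the output is well defined and connects every pair of $C_t$.

Let $J_g$ be the set of times at which the tree solution uses $g$. It must use the tree path of every listed pair. Thus an edge $e$ of $G$ is used only at times in $\bigcup_{g:\,e\in\gamma(g)}J_g$. By monotonicity and subadditivity, the cost is at most $\sum_g\operatorname{length}(\gamma(g))\,\rho(J_g)\le4\sum_g\operatorname{length}(g)\,\rho(J_g)$.
\end{proof}

\section{Bypassing the Lower Bound with Two Samples}\label{sec:framework}

\paragraph{Description of the algorithm.}
Let $\alg$ be the algorithm that embeds the terminals by $f$, runs $A$ on the induced instance, and converts the answers by Lemma~\ref{lem:back}. Our algorithm simulates two independent copies of $\alg$ and merges them with the min operator.

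\subsection{Analysis}

Let $\OPT(T)$ be the optimal cost of the induced instance. It is a random variable, determined by $\theta_1,\dots,\theta_k$.

\begin{lemma}\label{lem:root}
$\E\sqrt{\OPT(T)}\le9\Lambda\sqrt{\OPT}$.
\end{lemma}

\begin{proof}
Fix an optimal solution $(R_t,C_t)_{t\le r}$ on $G$. For an edge $e$, a pair $p$ of distinct terminals and a set $Q\subseteq V$, define
\[
I_e=\{t:e\in R_t\},\qquad I_p=\{t:p\in C_t\},\qquad J(Q)=\bigcup_{p\text{ crosses }Q}I_p .
\]
On $T$, keep the lists $C_t$ and connect each listed pair by its tree path. The tree edge of an occupied cluster $Q$ is then used exactly at the times $J(Q)$. Therefore
\[
\OPT(T)\le\sum_sX_s,\qquad\text{where }X_s=s\sum_{Q\in P_s\text{ occupied}}\rho(J(Q)).
\]

We bound $\rho(J(Q))$ in two ways. If $t\in J(Q)$, then $R_t$ connects a pair that crosses $Q$, so it contains an edge that crosses $Q$. Hence
\begin{equation}\label{eq:edges}
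\rho(J(Q))\le\sum_{e\text{ crosses }Q}\rho(I_e).
\end{equation}
Next, let $p=\{u,v\}$. For $0\le\tau<d(p)$ we have $I_p\subseteq J(B(u,\tau))$. An edge $e$ crosses $B(u,\tau)$ for an interval of values $\tau$ of length at most $w(e)$. Integrating~\eqref{eq:edges} over these balls thus gives $d(p)\rho(I_p)\le\sum_ew(e)\rho(I_e)=\OPT$. By subadditivity,
\begin{equation}\label{eq:pairs}
\rho(J(Q))\le\sum_{p\text{ crosses }Q}\frac{\OPT}{d(p)}.
\end{equation}

Let $\varepsilon=k^{-5}$. Call a scale $s$ \emph{good} if $P_s$ splits none of the $k$ balls $B(x_i,\varepsilon s)$, and \emph{bad} otherwise. By Lemma~\ref{lem:partition}(ii), each scale is bad with probability at most $q=2\Lambda k^{-4}$. We apply~\eqref{eq:edges} at good scales and~\eqref{eq:pairs} at bad ones. In both cases we use that an edge or a pair crosses at most two clusters of $P_s$, and only if $P_s$ splits it.

\medskip\noindent\emph{Good scales.}
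For an edge $e$, let $h(e)$ be $w(e)$ plus the distance from $\Zcal$ to the nearer endpoint of $e$. Suppose that $s$ is good and $e$ crosses an occupied cluster of $P_s$. Then
\begin{equation}\label{eq:window}
\varepsilon s<h(e)\le s+w(e).
\end{equation}
The upper bound follows from Lemma~\ref{lem:partition}(i). If the lower bound failed, both endpoints of $e$ would lie in one ball $B(x_i,\varepsilon s)$, which $P_s$ does not split. So~\eqref{eq:edges} gives
\[
\E\sum_{s\text{ good}}X_s\le2\sum_e\rho(I_e)\sum_{s\text{ satisfying }\eqref{eq:window}}s\cdot\Pr[P_s\text{ splits }e].
\]
In the inner sum, the scales $s<w(e)$ contribute at most $2w(e)$ in total. The other scales lie in $[h(e)/2,\,h(e)/\varepsilon)$, so there are at most $5\log_2k+2$ of them. Each contributes at most $\Lambda w(e)$, by Lemma~\ref{lem:partition}(ii). Since $\Lambda\ge8\log_2k\ge5\log_2k+3$, the inner sum is at most $\Lambda^2w(e)$. Jensen's inequality now yields
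\begin{equation}\label{eq:good}
\E\sqrt{\textstyle\sum_{s\text{ good}}X_s}\le\sqrt2\,\Lambda\sqrt{\OPT}.
\end{equation}

\medskip\noindent\emph{Bad scales.}
By~\eqref{eq:pairs} and the subadditivity of the square root,
\[
\sqrt{\textstyle\sum_{s\text{ bad}}X_s}\le\sqrt{2\OPT}\,\sum_p\sum_s\sqrt{\frac{s}{d(p)}}\cdot\one[s\text{ is bad and }P_s\text{ splits }p].
\]
The indicated event has probability at most $\min\{q,\Lambda d(p)/s\}$. Put $\sigma=\Lambda d(p)/q$. The expectation of the inner sum is then at most
\[
\sum_s\sqrt{\frac{s}{d(p)}}\,\min\Big\{q,\frac{\Lambda d(p)}{s}\Big\}
=\sqrt{q\Lambda}\,\sum_s\min\Big\{\sqrt{\frac s\sigma},\sqrt{\frac\sigma s}\Big\}
\le\frac{2\sqrt{q\Lambda}}{1-2^{-1/2}}
\le\frac{7\sqrt2\,\Lambda}{k^2}.
\]
There are at most $k^2/2$ pairs, so
\begin{equation}\label{eq:bad}
\E\sqrt{\textstyle\sum_{s\text{ bad}}X_s}\le7\Lambda\sqrt{\OPT}.
\end{equation}
Adding~\eqref{eq:good} and~\eqref{eq:bad} proves the lemma.
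\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ and $Y'$ be the costs of the two copies of $\alg$. Once $f$ is fixed, so is the induced instance. Lemma~\ref{lem:back} therefore gives $\E[Y\mid f]\le4(\alpha\OPT(T)+a)$, where the expectation is over the random bits of $A$. By Jensen's inequality and Lemma~\ref{lem:root},
\[
\E\sqrt Y\le2\,\E\sqrt{\alpha\OPT(T)+a}\le18\Lambda\sqrt{\alpha\OPT}+2\sqrt a.
\]
By~\eqref{eq:two}, the merged algorithm has expected cost at most
\[
\eta\,\E\big[\min\{Y,Y'\}\big]\le\eta\big(\E\sqrt Y\big)^2\le648\,\eta\,\alpha\Lambda^2\OPT+8\eta a.
\]
Since $\Lambda=O(\log k)$, the theorem follows.
\end{proof}

\begin{remark}[Metric-oblivious version]\label{rem:oblivious}
\normalfont
Suppose that $G$ is a complete metric graph of which only the distances between revealed terminals are known, and that $A$ works on HSTs under the same restriction. The labels of terminals use only these distances, so it suffices to take all powers of two as scales. Almost surely $\theta_1>0$. Then any two terminals $x\neq y$ have a largest scale $s(x,y)$ at which their labels differ, and it is known once both have arrived. We reveal to $A$ the distance
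\[
d_T(x,y)=2\sum_{s\le s(x,y)}s=4s(x,y).
\]
This is the leaf metric of the tree of occupied clusters, which has $O(k)$ nodes once unbranched paths are replaced by edges. Lemma~\ref{lem:partition}(i) at scale $2s(x,y)$ shows that $d\le d_T$, so the edges between terminals that $A$ chooses can be used in $G$ at no extra cost. Lemmas~\ref{lem:partition} and~\ref{lem:root} are unchanged, since their estimates hold for sums over all powers of two. If the optimum on the tree may not use internal nodes, replacing them by representatives as in Lemma~\ref{lem:back} loses another factor of $4$.
\end{remark}

\end{document}
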